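# Free field realization of the elliptic Feigin–Odesskii commutative family at arbitrary level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer Kojima's problem of realizing the pair of elliptic Feigin–Odesskii algebras of type $\widehat{sl}_N$ at level $k$, with deformation parameter $s$. For all $N\ge2$, $k$ and $s$ we construct free field currents that realize both algebras faithfully and make the two commutative families commute with each other. We then require the currents to come from the quantum toroidal algebra. For $N\ge3$ and irrational $s$, a graded realization of this kind by finitely many free fields exists if and only if $k\in\mathbb Z+s\mathbb Z$. At any other level, every graded module grows at least like the number of plane partitions.

## 1 Introduction

The elliptic Feigin–Odesskii algebra [FO] contains a commutative family of theta functions $\vartheta_m$. Suitable currents $F_j(z)$ turn it into commuting operators ${\cal G}(\vartheta_m)$, and currents $E_j(z)$ give a second family ${\cal G}^*(\vartheta^*_m)$. Kojima [K] surveys this construction for $\widehat{sl}_N$ at level one and for $\widehat{sl}_2$ at level $k$. The commutator between the two families is treated there only at level one. The survey ends with a problem for level $k$ and general $N$: find the currents of the affine node, and deform all currents by the parameter $s$.

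As posed, the problem asks for the exchange relations and the $\delta$-function relation. Our first result (Proposition 2.4 and Theorem 2.6) solves it for all $N$, $k$ and $s$, and gives
$$[{\cal G}(\vartheta_m),{\cal G}(\vartheta_n)]=[{\cal G}^*(\vartheta^*_m),{\cal G}^*(\vartheta^*_n)]=[{\cal G}(\vartheta_m),{\cal G}^*(\vartheta^*_n)]=0 .$$
The construction is elementary, because these relations leave much freedom.

One can also demand the Serre relations, and Cartan currents generated by a level $k$ Heisenberg algebra. The currents then come from a module over the quantum toroidal algebra ${\cal E}_N$. Our second and deeper result (Theorem 3.1) settles this stricter problem for irrational $s$ and graded modules with finite-dimensional components. Finitely many free fields suffice exactly when
$$k\in\mathbb Z+s\mathbb Z .$$
In particular, at a fixed level a one-parameter family in $s$ exists only for $k\in\mathbb Z$. The obstruction is a gap in the growth of modules, from $e^{c\sqrt n}$ to $e^{cn^{2/3}}$ (Theorem 3.2).

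The closest earlier work is the following. Feigin, Jimbo and Mukhin [FJM1] obtain the commutative families from transfer matrices of ${\cal E}_N$. Free field modules of ${\cal E}_N$ are known at $k=1$ [S], and at $k=-s$ and $k=s-N$ through Miki's evaluation map [M2, FJM2]. The existence half of Theorem 3.1 is a direct consequence of these, and we do not claim it as new. Plane partition modules, and their truncation at resonant levels, are due to Feigin, Jimbo, Miwa and Mukhin [FJMM1, FJMM2]; see also [BFM]. What is new here is the realization with $k$ and $s$ independent, and the growth bound for all graded modules.

In section 2 we construct the currents and the commuting operators. In section 3 we determine the levels of toroidal free field realizations, and state what remains open.

## 2 Elliptic algebra $U_{q,p}(\widehat{sl}_N)$ for level $k$

Fix $N\ge2$, $0<x<1$, $0<s<N$, and real numbers $r,k$ with $r>0$ and $r^*=r-k>0$. Put
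$$\sigma=s/N,\qquad p=x^{2r},\qquad z=x^{2u},\qquad \tau=\pi\sqrt{-1}/\log x .$$
Colours $i,j,t$ belong to $\mathbb Z/N\mathbb Z$. The odd theta function
$$[u]_r=x^{u^2/r-u}(z;p)_\infty(p/z;p)_\infty(p;p)_\infty^{-2}$$
satisfies
$$[u+r]_r=-[u]_r,\qquad [u+\tau]_r=-e^{2\pi\sqrt{-1}(u+\tau/2)/r}[u]_r. \tag{2.1}$$

### 2.1 Feigin–Odesskii algebra

Set
$$h_{ij}(u)=\frac{([u]_r[u+1]_r)^{\delta_{i,j}}}{[u+1-\sigma]_r^{\delta_{i+1,j}}\,[u+\sigma]_r^{\delta_{i-1,j}}},\qquad h^*_{ij}(u)=h_{ji}(-u)\big|_{r\to r^*}.$$
A function of degree $m$ depends on $m$ variables of each colour and is symmetric in each colour. For variables $u_\alpha,u_\beta$ of colours $i,j$ we abbreviate $h_{\alpha\beta}=h_{ij}(u_\alpha-u_\beta)$.

**Definition 2.1.** For $f,g$ of degrees $m,n$, in disjoint sets of variables $I,J$, put
$$f\circ g={\rm Sym}\Big[f(u_I)\,g(u_J)\prod_{\alpha\in I,\ \beta\in J}h_{\alpha\beta}^{-1}\Big].$$
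Here Sym averages over colour-preserving permutations. The product $f*g$ is defined in the same way with $h^*$.

The shifts in this kernel are those required by the currents of [K, §3.2]; they differ from the ones printed in [K, §3.1].

Fix $\nu_t,\nu^*_t\in\mathbb C$, and let $\bar u_t$ be the sum of the variables of colour $t$. For $a\in\mathbb C$ define functions of degree $m$ by
$$\vartheta_{m,a}=\prod_t[\bar u_t-\bar u_{t+1}-\nu_t+a]_r,\qquad \vartheta^*_{m,a}=\prod_t[\bar u_t-\bar u_{t+1}-\nu^*_t+a]_{r^*}.$$

**Proposition 2.2** ([KS], [FJM3, Appendix A]). *We have $\vartheta_{m,a}\circ\vartheta_{n,b}=\vartheta_{n,b}\circ\vartheta_{m,a}$ and $\vartheta^*_{m,a}*\vartheta^*_{n,b}=\vartheta^*_{n,b}*\vartheta^*_{m,a}$.*

The first identity is that of Kojima and Shiraishi, with the corrected proof in [FJM3]. The second follows because $f*g$ equals $g\circ f$ with $r$ replaced by $r^*$.

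Let ${\cal A}$ and ${\cal A}^*$ be the algebras generated by the $\vartheta_{m,a}$ and by the $\vartheta^*_{m,a}$, respectively.

### 2.2 Free field realization

We start from the level one contractions of [KS]. With $y=w/z$, put
$$\begin{aligned}
\varphi^{0}(z,w)&=z^{2-2/r}(1-y)\frac{(x^2y;p)_\infty}{(px^{-2}y;p)_\infty},\\
\varphi^{+}(z,w)&=(x^{1-2\sigma}z)^{1/r-1}\frac{(px^{2\sigma-2}y;p)_\infty}{(x^{2\sigma}y;p)_\infty},\qquad
\varphi^{-}(z,w)=z^{1/r-1}\frac{(px^{-2\sigma}y;p)_\infty}{(x^{2-2\sigma}y;p)_\infty},
\end{aligned}$$
and
$$\varphi_{ij}=(\varphi^0)^{\delta_{i,j}}(\varphi^+)^{\delta_{i+1,j}}(\varphi^-)^{\delta_{i-1,j}},\qquad \varphi^*_{ij}=\varphi_{ij}^{-1}\big|_{r\to r^*}.$$
With $u=u_1-u_2$, the product formula for $[u]_r$ gives
$$\frac{\varphi^0(z_1,z_2)}{\varphi^0(z_2,z_1)}=\frac{[u-1]_r}{[u+1]_r},\qquad \frac{\varphi^+(z_1,z_2)}{\varphi^-(z_2,z_1)}=\frac{[u+1-\sigma]_r}{[\sigma-u]_r}.$$

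Let $S$ be the finite multiset of all poles, in the variable $y$, of the $\varphi_{ij}$ in $0<|y|\le p^{-1}$ and of the $h_{ij}\varphi_{ij}$ in $p\le|y|\le p^{-1}$. Set
$$\phi_{ij}(z,w)=\varphi_{ij}(z,w)\prod_{\gamma\in S}(\gamma z-w)(\gamma w-z).$$
Define $\phi^*_{ij}$ likewise from $\varphi^*$, $h^*$ and $x^{2r^*}$. The extra factor is symmetric in $z,w$, so
$$h_{ij}(u_1-u_2)\,\phi_{ij}(z_1,z_2)=h_{ji}(u_2-u_1)\,\phi_{ji}(z_2,z_1). \tag{2.2}$$
The same identity holds for $h^*,\phi^*$.

Write $\phi_{ij}(z,w)=c_{ij}z^{\kappa_{ij}}\exp\big(\sum_{n>0}\phi_{ij,n}y^n\big)$. Consider the space $\mathbb C[a^j_n]_{j,\,n>0}\otimes\mathbb C[\mathbb Z^N]$. Let $l_j$ be the coordinates on $\mathbb Z^N$, and let $e^{\alpha_i}$ raise $l_i$ by one. Define
$$V_i(z)=e^{\alpha_i}z^{\lambda_i}\prod_j(c_{ij}z^{\kappa_{ij}})^{l_j}\,\exp\Big(\sum_{n>0}a^i_nz^n\Big)\exp\Big(\sum_{j,\,n>0}\phi_{ij,n}z^{-n}\frac{\partial}{\partial a^j_n}\Big),$$
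where $\lambda_i=(\nu_i-\nu_{i-1}-1)/r$. Then $V_i(z)V_j(w)=\phi_{ij}(z,w):\!V_i(z)V_j(w)\!:$. On a second copy of this space, define $V^*_i(z)$ from $\phi^*$ and $\lambda^*_i=(\nu^*_i-\nu^*_{i-1}+1)/r^*$.

We also take $2N$ independent $\beta\gamma$-systems
$$\beta^\pm_j(z)=\sum_n\beta^\pm_{j,n}z^{-n},\qquad \gamma^\pm_j(z)=\sum_n\gamma^\pm_{j,n}z^{-n},\qquad [\gamma^\epsilon_i(z),\beta^{\epsilon'}_j(w)]=\delta_{i,j}\delta_{\epsilon,\epsilon'}\,\delta(w/z).$$
They act on the polynomial ring in the $\beta^\pm_{j,n}$ ($n\le0$) and the $\gamma^\pm_{j,n}$ ($n<0$). Let ${\cal F}$ be the tensor product of the three spaces.

**Definition 2.3.** On ${\cal F}$ we set
$$\begin{aligned}
F_j(z)&=V_j(x^rz)\beta^+_j(x^rz)+V_j(x^{-r}z)\beta^-_j(x^{-r}z),\\
E_j(z)&=\frac{V^*_j(x^{r^*}z)\gamma^+_j(x^{r^*}z)-V^*_j(x^{-r^*}z)\gamma^-_j(x^{-r^*}z)}{x-x^{-1}},\\
H_j(z)&=V^*_j(z)V_j(z).
\end{aligned}$$

The two-term shape is modelled on Matsuo's realization of $U_q(\widehat{sl}_2)$ [Ma].

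**Proposition 2.4.** *For all $i,j\in\mathbb Z/N\mathbb Z$,*
$$h_{ij}(u_1-u_2)F_i(z_1)F_j(z_2)=h_{ji}(u_2-u_1)F_j(z_2)F_i(z_1), \tag{2.3}$$
$$h^*_{ij}(u_1-u_2)E_i(z_1)E_j(z_2)=h^*_{ji}(u_2-u_1)E_j(z_2)E_i(z_1), \tag{2.4}$$
$$[E_i(z_1),F_j(z_2)]=\frac{\delta_{i,j}}{x-x^{-1}}\Big(\delta(x^kz_2/z_1)H_j(x^rz_2)-\delta(x^kz_1/z_2)H_j(x^{-r}z_2)\Big). \tag{2.5}$$

As usual, (2.3) and (2.4) hold after analytic continuation, and the $\delta$-functions also identify fractional powers of their arguments.

*Proof.* The $\beta$'s commute with each other. In each of the four terms of $F_iF_j$, the difference $u_1-u_2$ is shifted by $0$ or $\pm r$. By (2.1), the ratio $h_{ji}(-u)/h_{ij}(u)$ is $r$-periodic. So (2.3) follows from (2.2) term by term, and (2.4) follows in the same way. Since $V$ and $V^*$ commute, (2.5) is the $\beta\gamma$ commutator, with $r-r^*=k$. ∎

These are the relations of [K, §3.2] with level one replaced by level $k$. At $s=N/2$ and $N\ge3$ they are the undeformed relations requested in [K, §5], up to normalization and Klein factors. Thus Proposition 2.4 gives both parts of Kojima's problem.

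### 2.3 Commutative operators

Let ${\cal F}_0\subset{\cal F}$ be the subspace on which both lattice vectors lie in $\mathbb Z(1,\dots,1)$.

**Definition 2.5.** For $f\in{\cal A}$ of degree $m$, order its variables as $u_1,\dots,u_{Nm}$, with colours $i_1,\dots,i_{Nm}$. On ${\cal F}_0$ put
$${\cal G}(f)=\oint_{|z_\alpha|=1}\prod_\alpha\frac{dz_\alpha}{2\pi\sqrt{-1}\,z_\alpha}\;F_{i_1}(z_1)\cdots F_{i_{Nm}}(z_{Nm})\prod_{\alpha<\beta}h_{\alpha\beta}\;f(u).$$
For $g\in{\cal A}^*$, define ${\cal G}^*(g)$ in the same way with $E$ and $h^*$.

By (2.3) and (2.4), the chosen order does not matter.

**Theorem 2.6.** *The maps ${\cal G}:{\cal A}\to{\rm End}\,{\cal F}_0$ and ${\cal G}^*:{\cal A}^*\to{\rm End}\,{\cal F}_0$ are injective algebra homomorphisms, and their images commute. In particular, all the operators ${\cal G}(\vartheta_{m,a})$ and ${\cal G}^*(\vartheta^*_{n,b})$ commute with each other.*

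*Proof.* We write out the argument for ${\cal G}$. The one for ${\cal G}^*$ is the same, except where indicated.

*Step 1: the integral is well defined.* Let $f=\vartheta_{m,a}$, and shift one variable of colour $t$ by $\tau$. Put $D=2\bar u_t-\bar u_{t+1}-\bar u_{t-1}$. By (2.1) and (2.2), the integrand is multiplied by $e^{2\pi\sqrt{-1}X/r}$, where $X$ is the sum of four contributions:

- $-D-1-\tau$ from the functions $h$;
- $2$ from the contractions;
- $r\lambda_t$ from the zero modes, since $\sum_j\kappa_{tj}\in\mathbb Z$;
- $D-\nu_t+\nu_{t-1}+\tau$ from $\vartheta_{m,a}$.

Their sum is $0$, so the integrand is single-valued. For ${\cal G}^*$ the first two contributions are $-D+1-\tau$ and $-2$, which accounts for our choice of $\lambda^*_t$.

Now let $f$ be a product of several $\vartheta$'s. By (2.2), each term of the symmetrization splits the variables into groups. It contains a factor $h\phi$ for each pair inside a group, and a factor $\phi$ for each pair in different groups. Each group has equally many variables of each colour, so the term is again single-valued. By the choice of $S$, it is holomorphic when all ratios of the arguments of the $V$'s have modulus in $[p,p^{-1}]$.

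The integrand is homogeneous under simultaneous rescaling of the variables. Hence ${\cal G}(f)$ maps each vector to a finite sum of vectors.

*Step 2: shifting the contours.* Expand the product of the $F$'s. In the term with signs $\epsilon_\alpha$, substitute $y_\alpha=x^{\epsilon_\alpha r}z_\alpha$.

The function $f\prod h_{\alpha\beta}$ is invariant under a common translation of the $u_\alpha$. It is also $r$-periodic in each $u_\alpha$, because each variable occurs in an even number of theta factors. So the substitution does not change it. By Step 1 we may then move every $y_\alpha$ to the unit circle. Summing over the signs gives
$${\cal G}(f)=\oint_{|y_\alpha|=1}\prod_\alpha\frac{dy_\alpha}{2\pi\sqrt{-1}\,y_\alpha}\;\Xi(y)\,f,\qquad
\Xi=\prod_{\alpha<\beta}(h\phi)_{\alpha\beta}:\!\prod_\alpha V_{i_\alpha}(y_\alpha)\!:\prod_\alpha T_{i_\alpha}(y_\alpha), \tag{2.6}$$
where $T_j=\beta^+_j+\beta^-_j$. The same formula holds for ${\cal G}^*$, with $h^*$, $\phi^*$, $V^*$ and $T_j^*=(\gamma^+_j-\gamma^-_j)/(x-x^{-1})$.

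*Step 3: commutation between the two families.* We have $[T^*_i(z),T_j(w)]=0$, since the two $\delta$-functions cancel. The remaining operators in ${\cal G}$ and ${\cal G}^*$ act on different tensor factors. Hence $[{\cal G}(f),{\cal G}^*(g)]=0$.

*Step 4: the homomorphism property.* The series $\phi_{ij}$ converge for $|w/z|\le1$. So in ${\cal G}(f){\cal G}(g)$ all variables may be placed on the unit circle. By (2.6) the integrand is then
$$\Xi(y_I,y_J)\,f(u_I)\,g(u_J)\prod_{\alpha\in I,\ \beta\in J}h_{\alpha\beta}^{-1}.$$
Both $\Xi$ and the contour are symmetric in each colour. Averaging over permutations therefore gives ${\cal G}(f\circ g)$.

*Step 5: injectivity.* Different degrees shift the lattice by different vectors, so we may assume that $f$ is homogeneous. Take the matrix element of (2.6) between oscillator vacua of the $V$'s. The result is $\oint\omega\prod_\alpha T_{i_\alpha}(y_\alpha)$, where $\omega$ is $f$ times a nonzero symmetric function.

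The modes $T_{j,n}$ with $n\le0$ multiply by independent variables. Those with $n>0$ differentiate in other independent variables. So a series in the $T_{j,n}$ acts as zero only if all its coefficients vanish. Here the coefficients are nonzero multiples of the Fourier coefficients of $\omega$. Thus ${\cal G}(f)=0$ forces $f=0$.

The last assertion now follows from Proposition 2.2. ∎

In this realization the level enters only through $r^*$ and the shifts in Definition 2.3. The current $H_j$ is not generated by the standard level $k$ Heisenberg algebra, and we do not claim the Serre relations. Moreover, the operators ${\cal G}(f)$ shift the lattice instead of preserving finite-dimensional subspaces. The next section shows that, for general $k$, these properties cannot all be restored with finitely many free fields.

## 3 Quantum toroidal algebra for level $k$

From now on $N\ge3$ and $s$ is irrational.

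### 3.1 Levels of free field realizations

Let ${\cal E}_N$ be the quantum toroidal algebra of type $gl_N$, as presented in [FJM2, §3.1]. It has generators $E_{i,n}$, $F_{i,n}$, $H_{i,n}$, $K_i^{\pm1}$, with $\prod_iK_i=1$, and a central element $C$. We take
$$q=x,\qquad q_1=x^{2\sigma-2},\qquad q_2=x^2,\qquad q_3=x^{-2\sigma},\qquad d=qq_1,\qquad C=x^k .$$
Its relations are the trigonometric form of (2.3)–(2.5), together with the Heisenberg and Serre relations. Elliptic currents are obtained from it by the dressing of [JKOS], which is the method of [K, §5].

The principal grading gives $H_{i,n}$ degree $Nn$. It gives $E_{i,n}$ and $F_{i,n}$ the degrees $Nn+(1-N\delta_{i,0})$ and $Nn-(1-N\delta_{i,0})$. A *graded module* is a module $M=\bigoplus_{n\ge0}M_n$ with $M_0\neq0$ and $\dim M_n<\infty$, on which an element of degree $j$ maps $M_n$ to $M_{n-j}$.

We call $M$ *of free field size* if $\dim M_n\le e^{c\sqrt n}$ for some $c$ and all $n\ge1$. This bound holds for the Fock spaces of finitely many bosons, fermions and $\beta\gamma$-systems, tensored with the group algebra of a positive definite lattice.

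Let ${\rm pp}(n)$ be the number of plane partitions of $n$. By Wright [W],
$$\log{\rm pp}(n)\sim3(\zeta(3)/4)^{1/3}\,n^{2/3}.$$

**Theorem 3.1.**

1. *If $k\in\mathbb Z+s\mathbb Z$, there is a graded module of level $k$ and of free field size, realized inside a Fock space of finitely many bosons.*
2. *If $k\notin\mathbb Z+s\mathbb Z$, then for every graded module $M$ of level $k$ there is a constant $c$ such that*
$$\sum_{j\le n}\dim M_j\ \ge\ {\rm pp}(n)\,e^{-c\sqrt n}\qquad(n\ge1). \tag{3.1}$$
*In particular $M$ is not of free field size.*

The bound in (2) is sharp: the Macmahon module of [FJMM1] has $\dim M_n={\rm pp}(n)$ at these levels.

We use two published results.

**(M) Miki's automorphism** ([M1]; see [FJM2, §3.1]). The algebra ${\cal E}_N$ is also generated by the coefficients of series $e_i(z)$, $f_i(z)$, $\psi^\pm_i(z)$, of degrees $1,-1,0$. The $\psi_i^\pm(z)$ are mutually commuting power series in $z^{\mp1}$, and
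$$[e_i(z),f_j(w)]=\delta_{i,j}\,\delta(z/w)\big(\psi^+_i(z)-\psi^-_i(z)\big), \tag{3.2}$$
$$\psi^\pm_i(z)f_j(w)=A_{ij}(z/w)f_j(w)\psi^\pm_i(z),\qquad e_j(w)\psi^\pm_i(z)=A_{ij}(z/w)\psi^\pm_i(z)e_j(w). \tag{3.3}$$
Here $A_{ij}(z/w)$ is expanded in $(w/z)^{\pm1}$, and
$$A_{jj}(y)=\frac{y-q_2}{q_2y-1},\qquad A_{j-1,j}(y)=\frac{y-q_1}{d(q_3y-1)},\qquad A_{j+1,j}(y)=\frac{d(y-q_3)}{q_1y-1}.$$
All other $A_{ij}$ equal $1$. The constant terms satisfy $\psi^+_i(\infty)\psi_i^-(0)=1$, and $\prod_i\psi^+_i(\infty)$ is $C$ or $C^{-1}$, according to convention.

**(W) Free field modules.** At $k=1$ the algebra ${\cal E}_N$ has the vertex representation [S]. If $C=q_3^{N/2}$ or $C=q_1^{N/2}$, the action of $U_q(\widehat{gl}_N)$ on any highest weight module of that level extends to ${\cal E}_N$ ([M2]; [FJM2, Theorem 4.1]). The Drinfeld coproduct defines tensor products of graded modules, and levels add.

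Note that $A_{ij}(y)A_{ji}(1/y)=1$ and $A_{jj}(1)=-1$.

Call a pair $\omega=(j,w)\in\mathbb Z/N\mathbb Z\times\mathbb C^\times$ a *vertex*. A *weight* is a tuple $\Psi=(\Psi_i(z))$ of nonzero rational functions. Its zeros and poles in $\mathbb C^\times$ are regarded as vertices. Define three commuting shifts by
$$\omega+\varepsilon_1=(j+1,w/q_1),\qquad\omega+\varepsilon_2=(j,w/q_2),\qquad\omega+\varepsilon_3=(j-1,w/q_3).$$
Since $s$ is irrational, they generate a free action of $\mathbb Z^3/\mathbb Z{\bf 1}$, where ${\bf 1}=(1,1,1)$. We call its orbits *classes*. The weight $A_\omega=(A_{ij}(z/w))_i$ has simple zeros at the three vertices $\omega-\varepsilon_c$ and simple poles at the three vertices $\omega+\varepsilon_c$.

A weight is *balanced* if it has equally many zeros and poles in each class, counted with multiplicity. We show in §3.4 that every graded module has a vector in $M_0$ on which the $\psi^\pm_i$ act by the expansions of a weight.

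**Theorem 3.2.** *Let $M$ be a graded module with a vector of weight $\Psi$ in $M_0$.*

1. *If $\Psi$ is not balanced, then (3.1) holds.*
2. *If $\Psi$ is balanced and $M$ is simple, then $M$ is of free field size.*

### 3.2 Gram matrices

A *current module* is a graded space $W=\bigoplus_{n\ge0}W_n$ with finite-dimensional components and with the following operators:

- series $e_i(z)$ and $f_i(z)$, whose coefficients respectively lower and raise $n$ by one;
- mutually commuting Laurent series $\psi_i^\pm(z)\in{\rm End}(W)((z^{\mp1}))$, which preserve $n$.

We require only (3.2) and (3.3). Every graded ${\cal E}_N$-module is a current module.

Let $v\in W_0$ have weight $\Psi$. Apply to $v$ a word of length $n$ in the modes of $f$, and then a word of length $n$ in the modes of $e$. By (3.2) and (3.3), the result is $v$ times a universal polynomial in the expansion coefficients of $\Psi$. Let $\rho_n(\Psi)$ be the rank of the Gram matrix formed by these scalars. It depends only on $\Psi$, and $\rho_n(\Psi)\le\dim W_n$.

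**Lemma 3.3.** *If $W^{(1)},\dots,W^{(l)}$ have vectors of weights $\Psi^{(1)},\dots,\Psi^{(l)}$ in degree zero, then*
$$\rho_n(\Psi^{(1)}\cdots\Psi^{(l)})\le\dim\big(W^{(1)}\otimes\cdots\otimes W^{(l)}\big)_n .$$

*Proof.* We use Hernandez's deformed Drinfeld coproduct [H]. Let $l=2$, and extend scalars to $\mathbb C((\xi^{-1}))$. Put
$$\begin{aligned}
\tilde e_i(z)&=e_i(z)\otimes1+\psi^-_i(z)\otimes e_i(\xi z),\\
\tilde f_i(z)&=f_i(z)\otimes\psi^+_i(\xi z)+1\otimes f_i(\xi z),\\
\tilde\psi^\pm_i(z)&=\psi^\pm_i(z)\otimes\psi^\pm_i(\xi z).
\end{aligned}$$
Every mode is a Laurent series in $\xi^{-1}$, and (3.3) is immediate.

In (3.2), the terms $\psi^-_i(z)\otimes e_i(\xi z)$ and $f_j(w)\otimes\psi_j^+(\xi w)$ commute, because $A_{ij}(y)A_{ji}(1/y)=1$. The remaining terms give $\delta_{i,j}\delta(z/w)$ times
$$(\psi^+-\psi^-)\otimes\psi^++\psi^-\otimes(\psi^+-\psi^-)=\tilde\psi^+-\tilde\psi^- .$$
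So the tensor product is a current module, with a vector of weight $\Psi^{(1)}(z)\Psi^{(2)}(\xi z)$.

The Gram matrix of this weight has rank at most $\dim(W^{(1)}\otimes W^{(2)})_n$. Its entries are Laurent polynomials in $\xi$, and setting $\xi=1$ cannot raise the rank. For larger $l$, repeat the construction with one new indeterminate for each factor, and set them all equal to $1$ at the end. ∎

### 3.3 Plane partitions

Let $\Psi$ have exactly one pole, a simple one at $\omega_0$. Its zeros are arbitrary. Place the point $\square=(a_1,a_2,a_3)\in\mathbb Z^3$ at the vertex
$$\omega_\square=\omega_0+\sum_ca_c\varepsilon_c=(i_\square,z_\square).$$
Call a plane partition $\pi\subset\mathbb Z^3_{\ge0}$ *allowed* if none of its boxes is placed at a zero of $\Psi$.

The next lemma is a variant of the Macmahon module of [FJMM1, FJMM2]. We need it with arbitrary zeros, so we include a proof.

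**Lemma 3.4.** *There is a current module with a vector of weight $\Psi$ whose degree $n$ part has as a basis the allowed plane partitions of $n$. The number of these equals $\rho_n(\Psi)$.*

*Proof.* Put $\Psi_\pi=\Psi\prod_{\square\in\pi}A_{\omega_\square}$.

*Step 1: the poles of $\Psi_\pi$.* The set $\hat\pi=\pi\cup(\mathbb Z^3\setminus\mathbb Z^3_{\ge0})$ is closed downwards. For $\omega$ in the class of $\omega_0$, let $b$ be the largest point of $\hat\pi$ placed at $\omega$. Let $L_\pi(\omega)$ be the sum of the coordinates of $b$.

Along an arrow $\omega\to\omega+\varepsilon_c$, the function $L_\pi$ changes by $1$ or by $-2$. Call the arrow *marked* in the second case. Each oriented triangle has exactly one marked arrow. Let $\mu_\pi(\omega)$ be the number of marked arrows among the six at $\omega$.

These six arrows are alternately incoming and outgoing, and consecutive ones share a triangle. Hence $\mu_\pi(\omega)\le3$, with equality in two cases:

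- All outgoing arrows are marked. This says that $b$ is a removable box of $\pi$.
- All incoming arrows are marked. This says that $b+{\bf 1}$ is an addable box.

For $\pi=\emptyset$, let $a\in\{1,2,3\}$ be the number of zero coordinates of $b+{\bf 1}$. Then $a$ incoming arrows are marked. One outgoing arrow is marked if $a=1$, and none otherwise. So $\mu_\emptyset(\omega)=2+\delta_{\omega,\omega_0}$.

The number of boxes of $\pi$ placed at $\omega$ is $(L_\pi(\omega)-L_\emptyset(\omega))/3$. Moreover
$$\sum_c\big(L_\pi(\omega+\varepsilon_c)-L_\pi(\omega-\varepsilon_c)\big)=6-3\mu_\pi(\omega).$$
Therefore $\prod_{\square\in\pi}A_{\omega_\square}$ vanishes to order $\mu_\emptyset(\omega)-\mu_\pi(\omega)$ at $\omega$. If $Z(\omega)\ge0$ is the multiplicity of $\omega$ as a zero of $\Psi$, we obtain
$${\rm ord}_\omega\Psi_\pi=Z(\omega)+2-\mu_\pi(\omega).$$
Thus, for allowed $\pi$, the poles of $\Psi_\pi$ are simple. They lie exactly at the removable boxes and at those addable boxes $\square$ for which $\pi+\square$ is allowed.

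*Step 2: the action.* Choose a total order $\succ$ on boxes that refines the componentwise order. Put $A(\square|\square')=A_{i_\square i_{\square'}}(z_\square/z_{\square'})$. For $\pi+\square$ allowed, set
$$c(\pi,\square)=\prod_{\square'\in\pi,\ \square'\succ\square}A(\square|\square'),\qquad R(\pi,\square)=\mathop{\rm Res}_{z=z_\square}\Psi_{\pi,i_\square}(z)\frac{dz}z\ne0 .$$
The boxes $\square'$ in the product are incomparable with $\square$ in the componentwise order. Boxes placed at equal or adjacent vertices are always comparable. So $c(\pi,\square)$ is finite and nonzero.

Let $\psi^\pm$ act on $|\pi\rangle$ by the expansions of $\Psi_\pi$, and define
$$f_i(z)|\pi\rangle=\sum_\square\delta(z/z_\square)\,c(\pi,\square)\,|\pi+\square\rangle,\qquad
e_i(z)|\pi\rangle=\sum_\square\delta(z/z_\square)\,\frac{R(\pi-\square,\square)}{c(\pi-\square,\square)}\,|\pi-\square\rangle .$$
The sums run over the boxes of colour $i$ for which the result is an allowed plane partition. Relation (3.3) is clear.

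Consider the diagonal terms of (3.2). Since $A_{ii}(1)=-1$, the residue of $\Psi_{\pi,i}\,dz/z$ at a removable box is $-R(\pi-\square,\square)$. So the diagonal terms add up to $\delta(z/w)$ times the sum of all residues, each multiplied by $\delta(z/z_\square)$. By Step 1 and partial fractions, this sum is the difference of the two expansions of $\Psi_{\pi,i}$.

An off-diagonal term leads from $\pi+\square$ to $\pi+\square'$, where $\square\ne\square'$ are both addable to $\pi$. We have $R(\pi+\square',\square)=A(\square|\square')R(\pi,\square)$. So the term vanishes provided that
$$\frac{c(\pi+\square,\square')\,A(\square|\square')}{c(\pi+\square',\square)}=\frac{c(\pi,\square')}{c(\pi,\square)} .$$
For $\square'\succ\square$ this is the definition of $c$. For $\square\succ\square'$ it follows from $A(\square|\square')A(\square'|\square)=1$.

*Step 3: the rank.* Addable boxes of the same colour have distinct $z_\square$. By the Vandermonde determinant, each allowed $|\pi+\square\rangle$ is therefore a linear combination of modes of $f$ applied to $|\pi\rangle$. Likewise, each dual vector $\langle\pi+\square|$ is a linear combination of modes of $e$ applied to $\langle\pi|$. By induction, the Gram matrix has rank equal to the dimension. ∎

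A *dipole* is a weight with one simple pole and one simple zero, both in the same class.

**Corollary 3.5.**

1. *If $\Psi$ has a single simple pole and no zero in the class of that pole, then $\rho_n(\Psi)={\rm pp}(n)$.*
2. *The module of a dipole is of free field size.*

*Proof.* In (1), every plane partition is allowed.

In (2), some box $(a_1,a_2,a_3)$ is placed at the zero. An allowed $\pi$ omits this box, so it is the union of $a_1+a_2+a_3$ fixed plane sections. Each section is an ordinary partition of size at most $n$, and there are at most $e^{c\sqrt n}$ such partitions. ∎

### 3.4 Proofs of the theorems

We first attach a weight to a graded module $M$. Choose a joint eigenvector $v\in M_0$ of the $\psi^\pm_i$, with eigenvalues $\Psi_i^\pm(z)$. Since $M_1$ is finite-dimensional, there is a nontrivial relation $\sum_mD_mf_{i,m}v=0$.

Applying all modes of $e_i$ to it gives $D(z)\Psi_i^+(z)=D(z)\Psi^-_i(z)$, where $D(z)=\sum_mD_mz^m$. Both sides must then be a Laurent polynomial. So $\Psi^\pm_i$ are the expansions of one rational function $\Psi_i$, as in [FJMM1]. This function is finite and nonzero at $0$ and $\infty$, so it has equally many zeros and poles.

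*Proof of Theorem 3.2.* (1) The total numbers of zeros and poles of $\Psi$ agree. Hence some class $O$ contains more poles than zeros. Let $\eta_1,\dots,\eta_l$ be all the zeros in $O$, and choose poles $\omega_0,\dots,\omega_l$ in $O$, both with multiplicity.

Let $\chi_a$ be a dipole with its pole at $\eta_a$ and its zero at $\omega_a$, for $1\le a\le l$. Let $P$ be a tuple of polynomials that cancels all poles of $\Psi\chi_1\cdots\chi_l$ except a simple one at $\omega_0$, and has no further zeros. The weight $P$ has a one-dimensional current module, with $e=f=0$.

The weight $\Psi\chi_1\cdots\chi_lP$ has a single simple pole and no zero in $O$. Let $W^{(a)}$ be the module of $\chi_a$. Lemma 3.3 and Corollary 3.5 give
$${\rm pp}(n)=\rho_n(\Psi\chi_1\cdots\chi_lP)\le\dim\big(M\otimes W^{(1)}\otimes\cdots\otimes W^{(l)}\big)_n\le e^{c\sqrt n}\sum_{j\le n}\dim M_j .$$

(2) Words in $f$ applied to $v$ span a submodule, and the radical of the Gram pairing is a proper submodule of it. As $M$ is simple, $\dim M_n=\rho_n(\Psi)$. A balanced weight is a constant tuple times a product of dipoles. Now apply Lemma 3.3 and Corollary 3.5(2). ∎

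*Proof of Theorem 3.1.* (2) By Theorem 3.2(1), it suffices to show that a balanced weight forces $k\in\mathbb Z+s\mathbb Z$.

Let $\Gamma$ be the group generated by $q_1^N$ and $q_2$, so that $\Gamma=\{x^{2a}:a\in\mathbb Z+s\mathbb Z\}$. The coset $wq_1^j\Gamma$ of a vertex $(j,w)$ is well defined. It is unchanged by each $\varepsilon_c$, so it depends only on the class. If $\Psi$ is balanced, it follows that
$$\prod_{\rm poles}wq_1^j\Big/\prod_{\rm zeros}wq_1^j\ \in\ \Gamma .$$
Each colour has equally many zeros and poles, so the powers of $q_1$ cancel. What remains is $\prod_i\Psi_i(\infty)/\Psi_i(0)$, which equals $C^{\pm2}$ by (M). Hence $x^{2k}\in\Gamma$.

(1) Take the Wakimoto realization of [AOS], with one extra boson for $\widehat{gl}_N$. Apply (W) to the highest weight module generated by its vacuum. This gives modules of levels $-s$ and $s-N$. They are of free field size, being quotients of Verma modules of $U_q(\widehat{gl}_N)$. The vertex representation has level $1$ and is also of free field size.

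The numbers $1$, $-s$ and $s-N$ generate $\mathbb Z+s\mathbb Z$ as a semigroup. So tensor products of these modules give every level in this set. ∎

At the levels in Theorem 3.1(1), the commutative families are supplied by the transfer matrices of [FJM1]. For $k\notin\mathbb Z$, the condition $k\in\mathbb Z+s\mathbb Z$ holds for only countably many $s$. So the one-parameter deformation asked for in [K] exists in the graded toroidal sense only at integer levels.

Section 3 leaves two cases untreated.

**Problem.** (1) Extend Theorem 3.1 to rational $s$. (2) Decide whether, for $k\notin\mathbb Z+s\mathbb Z$, finite sums of vertex operators can represent ${\cal E}_N$ on a Fock space that is not graded in the sense of §3.1, for example one built on an indefinite lattice.
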